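\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Gap}{\mathrm{Gap}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of geometric ergodicity for trans-dimensional Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of \cite{qin2023} on trans-dimensional Markov chains with finitely many models.
The theorem says that such a chain, reversible or not, is $L^2$ geometrically convergent if it moves irreducibly between models and dominates, inside each model, a kernel with a strictly contracting power.
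The original proof rests on a non-reversible extension of Markov chain decomposition.
The present one needs only the law of total variance and the Bolzano--Weierstrass theorem.
A separate short argument recovers the accompanying quantitative bounds, with better constants.
\end{abstract}

\section{Introduction} \label{sec:intro}

When a Bayesian analysis entertains several models at once, the posterior distribution lives on a disjoint union of parameter spaces.
It is commonly explored by a trans-dimensional Markov chain, such as the reversible jump sampler of \cite{green1995}, which mixes updates inside the current model with jumps to other models.
The updates are often well understood, while the jumps are not.
One would therefore like to deduce geometric convergence of the whole chain from properties of the updates, assuming as little as possible about the jumps.

We adopt the setting of \cite{qin2023}.
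The models are indexed by a finite set~$\K$, and model~$k$ carries a measurable space $(\Z_k,\A_k)$ and a measure $\Psi_k$ with $0<\Psi_k(\Z_k)<\infty$.
Put
\[
\pi_k=\frac{\Psi_k(\Z_k)}{\sum_{k'\in\K}\Psi_{k'}(\Z_{k'})}, \qquad \Phi_k=\frac{\Psi_k}{\Psi_k(\Z_k)}.
\]
The state space is the disjoint union $\X=\bigcup_{k\in\K}\{k\}\times\Z_k$, and the target distribution is given by $\Pi(\{k\}\times\mathsf{A})=\pi_k\Phi_k(\mathsf{A})$ for $\mathsf{A}\in\A_k$.

\cite{qin2023} showed that, in this setting, nothing beyond irreducibility is required of the jumps; see Theorem~\ref{thm:main} below.
His proof adapts the decomposition method of \cite{caracciolo1992} and \cite{madras2002} to a non-reversible kernel~$P$.
It splits $P^t$ into a within-model kernel and a residual kernel, and estimates the norm of the product $P^tP^*$ by a calculation with orthogonal projections.
One factor in the estimate is then identified with the spectral gap of a chain on~$\K$ obtained from $P^*P$, and the spectral theory of finite chains shows that this gap is positive.
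The method was later placed in a general framework, based on a sandwich factorization of the kernel, by \cite{qin2025}.
Other decomposition bounds, for reversible chains, can be found in \cite{jerrum2004}, \cite{miracle2019}, and \cite{qin2026}.

The purpose of this note is to prove the same theorem without that apparatus.
There are two observations.
First, a function whose norm is almost preserved by the chain is almost constant on each model.
Second, the functions that are constant on each model form a finite-dimensional space, so one can pass to a limit and remove the word ``almost.''
Irreducibility then forces the limit to be constant.
No residual kernel, adjoint, auxiliary reversible chain, or spectral theory is involved.

Each ingredient has a history.
Comparing variances through their description as minima is the device used in the perturbation argument of \cite{holley1987}.
The passage to a limit follows the textbook proof of the Poincar\'e inequality by contradiction \citep[Section~5.8.1]{evans2010}, known in abstract form as the Peetre--Tartar lemma.
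The first observation occurs, with a weaker constant and a longer derivation, inside the proof of \cite{qin2023}; see Remark~\ref{rem:compare}.
What is offered here is a direct derivation of it, and the fact that little else is needed.

After the statement of the theorem, Section~\ref{sec:prelim} fixes notation.
The proof occupies Sections~\ref{ssec:variance} and~\ref{ssec:geometric}.
Section~\ref{ssec:quantitative}, on which that proof does not depend, treats convergence rates.
Section~\ref{sec:example} has a toy example, and Section~\ref{sec:discussion} some closing comments.

\subsection{The theorem: An overview}

Throughout, $P$ is a Markov transition kernel (Mtk) on~$\X$ such that $\Pi P=\Pi$.
The norm of an Mtk means its operator norm on square integrable functions with mean zero.

\begin{theorem}[\citealp{qin2023}, Theorem 1] \label{thm:main}
Suppose that the following two conditions are satisfied.
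\begin{enumerate}
\item[(H1)] For some positive integer $t_0$ and every $k\in\K$, there is an Mtk $P_k$ on $\Z_k$ such that
\begin{enumerate}
\item[(i)] $\Phi_kP_k=\Phi_k$;
\item[(ii)] $\|P_k^{t_0}\|_{\Phi_k}<1$;
\item[(iii)] for some $c_k>0$, $P((k,z),\{k\}\times\mathsf{A})\geq c_kP_k(z,\mathsf{A})$ for all $z\in\Z_k$ and $\mathsf{A}\in\A_k$.
\end{enumerate}
\item[(H2)] The stochastic matrix
\[
\bar P(k,k')=\int_{\Z_k}\Phi_k(\df z)\,P((k,z),\{k'\}\times\Z_{k'}),\qquad k,k'\in\K,
\]
is irreducible.
\end{enumerate}
Then $\|P^{t_0}\|_{\Pi}<1$, and $P$ is $L^2(\Pi)$ geometrically convergent.
\end{theorem}

\section{Preliminaries} \label{sec:prelim}

Let $\omega$ be a probability measure on a measurable space~$\Y$.
Write $\langle\cdot,\cdot\rangle_\omega$ and $\|\cdot\|_\omega$ for the inner product and norm of the real space $L^2(\omega)$, and $L_0^2(\omega)$ for the subspace on which $\omega f:=\int f\,\df\omega$ vanishes.
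The variance of a measurable real function~$f$ is
\begin{equation} \label{eq:var}
\var_\omega(f)=\inf_{m\in\mathbb{R}}\int_\Y (f-m)^2\,\df\omega .
\end{equation}

Let $T$ be an Mtk with $\omega T=\omega$, and put $Tf(y)=\int T(y,\df y')f(y')$.
For $f\in L^2(\omega)$, we have $\var_{T(y,\cdot)}(f)=T(f^2)(y)-[Tf(y)]^2$ for $\omega$-a.e.~$y$.
Integrating gives the law of total variance in the form
\begin{equation} \label{eq:total}
\|f\|_\omega^2-\|Tf\|_\omega^2=\int_\Y\omega(\df y)\,\var_{T(y,\cdot)}(f).
\end{equation}
In particular, $\|Tf\|_\omega\leq\|f\|_\omega$.
Let $\|T\|_\omega\in[0,1]$ be the norm of~$T$ as an operator on $L_0^2(\omega)$, taken to be~0 if that space is trivial.

For a probability measure $\mu\ll\omega$, put $\|\mu-\omega\|_\omega=\|\df\mu/\df\omega-1\|_\omega$.
The Mtk~$T$ is $L^2(\omega)$ geometrically convergent if there is a $\rho<1$ such that, whenever $\|\mu-\omega\|_\omega<\infty$, one has $\|\mu T^s-\omega\|_\omega\leq C(\mu)\rho^s$ for some $C(\mu)<\infty$ and all $s\geq1$.
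As is well known, this holds if $\|T^{t}\|_\omega<1$ for some~$t$.
Indeed, $\mu T^sf-\omega f=\langle \df\mu/\df\omega-1,\,T^s(f-\omega f)\rangle_\omega$ for $f\in L^2(\omega)$, so by duality
\begin{equation} \label{eq:rate}
\|\mu T^s-\omega\|_\omega\leq\|\mu-\omega\|_\omega\,\|T^s\|_\omega\leq\|\mu-\omega\|_\omega\,\|T^{t}\|_\omega^{\lfloor s/t\rfloor}.
\end{equation}

\section{Convergence Analysis} \label{sec:main}

\subsection{A variance inequality} \label{ssec:variance}

For $f\in L^2(\Pi)$, let $Ef$ be the function obtained by averaging~$f$ within each model:
\[
Ef(k,z)=\int_{\Z_k}\Phi_k(\df z')\,f(k,z').
\]
It depends on~$k$ alone.

\begin{lemma} \label{lem:variance}
Assume (i) and (iii) in (H1).
For a positive integer~$t$, let
\[
a_t=\inf_{k\in\K}c_k^t\left(1-\|P_k^t\|_{\Phi_k}^2\right).
\]
Then, for every $f\in L^2(\Pi)$,
\begin{equation} \label{ine:variance}
\|f\|_\Pi^2-\|P^tf\|_\Pi^2\geq a_t\,\|f-Ef\|_\Pi^2 .
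\end{equation}
\end{lemma}

\begin{proof}
Let $h_k=(f-Ef)(k,\cdot)$, which lies in $L_0^2(\Phi_k)$ and differs from $f(k,\cdot)$ by a constant.
Iterating (iii) gives $P^t((k,z),\{k\}\times\mathsf{A})\geq c_k^tP_k^t(z,\mathsf{A})$.
The integrand in~\eqref{eq:var} is non-negative, so
\[
\var_{P^t((k,z),\cdot)}(f)\geq c_k^t\,\var_{P_k^t(z,\cdot)}(h_k).
\]
Integrate with respect to~$\Pi$, and apply~\eqref{eq:total} on both sides:
\[
\|f\|_\Pi^2-\|P^tf\|_\Pi^2
\geq\sum_{k\in\K}\pi_kc_k^t\left(\|h_k\|_{\Phi_k}^2-\|P_k^th_k\|_{\Phi_k}^2\right)
\geq a_t\sum_{k\in\K}\pi_k\|h_k\|_{\Phi_k}^2 .
\]
The last sum equals $\|f-Ef\|_\Pi^2$.
\end{proof}

\subsection{Geometric convergence} \label{ssec:geometric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:rate}, it is enough to show that $\|P^{t_0}\|_\Pi<1$.
If this fails, there are $f_n\in L_0^2(\Pi)$ with $\|f_n\|_\Pi=1$ and $\|P^{t_0}f_n\|_\Pi\to1$.
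Since $\K$ is finite, (H1) gives $a_{t_0}>0$, and Lemma~\ref{lem:variance} yields $\|f_n-Ef_n\|_\Pi\to0$.
The $Ef_n$ form a bounded sequence in the finite-dimensional space of functions of~$k$ alone.
Along a subsequence, $Ef_n$, and hence $f_n$, converges in $L^2(\Pi)$ to such a function~$g$.
Then $\Pi g=0$ and
\[
1=\|P^{t_0}g\|_\Pi\leq\|Pg\|_\Pi\leq\|g\|_\Pi=1 .
\]

By~\eqref{eq:total}, for each~$k$ and $\Phi_k$-a.e.~$z$, the function~$g$ is almost surely constant under $P((k,z),\cdot)$.
This measure gives mass at least $c_k>0$ to model~$k$, so the constant is $g(k)$.
Hence $g(k')=g(k)$ whenever $\bar P(k,k')>0$.
By (H2), $g$ is constant, which contradicts $\Pi g=0$ and $\|g\|_\Pi=1$.
\end{proof}

\begin{remark} \label{rem:compare}
The proof of Lemma~3 in \cite{qin2023} passes through a version of~\eqref{ine:variance} in which the factor $c_k^t$ is replaced by $(\inf_kc_k^t)^2$.
There it is obtained from the residual kernel and from commutation relations for~$E$, and is applied to functions of the form $P^*f$.
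The use of $c_k>0$ to bring (H2) into play also has a counterpart in that paper, namely an entrywise comparison of~$\bar P$ with the matrix $\overline{P^*P}$ defined below.
\end{remark}

\subsection{Quantitative bounds} \label{ssec:quantitative}

The argument above produces no rate.
We now show that Lemma~\ref{lem:variance} also leads to the rate bounds of \citet[Theorem~7]{qin2023}.
In this subsection $\K$ may be countably infinite, provided that $\sum_k\Psi_k(\Z_k)<\infty$.
The proof of Lemma~\ref{lem:variance} is unaffected.

For an $\omega$-reversible Mtk~$T$, let $\Gap_\omega(T)=1-\sup\langle f,Tf\rangle_\omega$, where the supremum is over unit vectors in $L_0^2(\omega)$ and is read as~0 if there are none.
Let $\bar\Pi$ be the distribution $(\pi_k)_{k\in\K}$, let $\ind_k$ be the indicator of $\{k\}\times\Z_k$, and define the $\bar\Pi$-reversible stochastic matrix
\[
\overline{P^*P}(k,k')=\pi_k^{-1}\langle P\ind_k,P\ind_{k'}\rangle_\Pi .
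\]
It describes the between-model movements of the multiplicative reversibilization $P^*P$ of \cite{fill1991}.

\begin{theorem} \label{thm:quantitative}
Assume (i) and (iii) in (H1).
Then, for every positive integer~$t$,
\begin{equation} \label{ine:quant-1}
1-\|P^t\|_\Pi^2\geq a_t\,\Gap_{\bar\Pi}(\overline{P^*P}).
\end{equation}
If in addition $P$ is self-adjoint and positive semi-definite on $L_0^2(\Pi)$, and each $P_k$ is $\Phi_k$-reversible, then
\begin{equation} \label{ine:quant-2}
1-\|P\|_\Pi\geq b\,\Gap_{\bar\Pi}(\bar P),\qquad\text{where } b=\inf_{k\in\K}c_k\,\Gap_{\Phi_k}(P_k).
\end{equation}
\end{theorem}

The limiting argument is replaced by the following fact.
It is an operator counterpart of the chain rule for maximal correlation in \citet[Theorem~9]{yu2018}.

\begin{lemma} \label{lem:hilbert}
Let $T$ be a bounded operator and $E$ an orthogonal projection on a Hilbert space, and let $a\in[0,1]$.
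If $\|f\|^2-\|Tf\|^2\geq a\|f-Ef\|^2$ for all~$f$, then $1-\|T\|^2\geq a(1-\|TE\|^2)$.
\end{lemma}

\begin{proof}
The hypothesis survives a decrease in~$a$, so by continuity we may take $a<1$.
It states that $\|Tf\|^2\leq\|Ef\|^2+(1-a)\|f-Ef\|^2$.
Thus $C=T[E+(1-a)^{-1/2}(I-E)]$ has norm at most~1.
Now take norms in the identity
\[
TT^*=(1-a)\,CC^*+a\,(TE)(TE)^* . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
All operators act on $L_0^2(\Pi)$.
There $E$ is the orthogonal projection onto the functions of~$k$ alone, which we identify with $L_0^2(\bar\Pi)$.
For such a function~$g$, the definitions give
\begin{equation} \label{eq:forms}
\langle g,\overline{P^*P}g\rangle_{\bar\Pi}=\|Pg\|_\Pi^2,\qquad\langle g,\bar Pg\rangle_{\bar\Pi}=\langle g,Pg\rangle_\Pi .
\end{equation}
Hence $\Gap_{\bar\Pi}(\overline{P^*P})=1-\|PE\|_\Pi^2\leq1-\|P^tE\|_\Pi^2$.
Since (iii) forces $c_k\leq1$, we have $a_t\in[0,1]$, and \eqref{ine:quant-1} follows from Lemmas~\ref{lem:variance} and~\ref{lem:hilbert} with $T=P^t$.

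For~\eqref{ine:quant-2}, take $T=P^{1/2}$.
With $h_k$ as before, (iii) gives the usual comparison of Dirichlet forms:
\[
\begin{aligned}
\|f\|_\Pi^2-\|Tf\|_\Pi^2
&=\frac12\iint\Pi(\df x)\,P(x,\df x')\,[f(x')-f(x)]^2\\
&\geq\sum_{k\in\K}\frac{\pi_kc_k}{2}\iint\Phi_k(\df z)\,P_k(z,\df z')\,[h_k(z')-h_k(z)]^2
\geq b\,\|f-Ef\|_\Pi^2 .
\end{aligned}
\]
If there is a nonzero~$f$ with $Ef=0$, this shows that $b\leq1$.
Otherwise every $L_0^2(\Phi_k)$ is trivial, and $b=\inf_kc_k\leq1$.
So Lemma~\ref{lem:hilbert} applies with $a=b$.
Finally, $\|T\|_\Pi^2=\|P\|_\Pi$, and $1-\|TE\|_\Pi^2=\Gap_{\bar\Pi}(\bar P)$ by~\eqref{eq:forms}.
\end{proof}

\begin{remark} \label{rem:earlier}
Under the same hypotheses, the bounds of \citet[Theorem~7]{qin2023} are
\[
\begin{aligned}
1-\|P^t\|_\Pi^4&\geq\Big(\inf_kc_k^t\Big)^2\Big(1-\sup_k\|P_k^t\|_{\Phi_k}^2\Big)\Gap_{\bar\Pi}(\overline{P^*P}),\\
1-\|P\|_\Pi^2&\geq\Big(\inf_kc_k\Big)\Big(\inf_k\Gap_{\Phi_k}(P_k)\Big)\Gap_{\bar\Pi}(\bar P).
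\end{aligned}
\]
They follow from \eqref{ine:quant-1} and \eqref{ine:quant-2}, whose left sides are no larger and whose right sides are no smaller.
For data augmentation chains with mixture targets, a bound of the same shape as~\eqref{ine:quant-2} appears in \cite{qin2026}.
\end{remark}

\section{A Toy Example} \label{sec:example}

Consider the simplest of the toy chains in \citet[Section~4.1]{qin2023}.
The target is uniform on a product $\K\times\Z$ of finite sets, each with at least two elements.
At each step a fair coin selects one coordinate, which is redrawn uniformly.
On $L_0^2(\Pi)$, $P$ is the average of two mutually orthogonal projections, so it is positive semi-definite and $\|P\|_\Pi=1/2$.
We may take $c_k=1/2$ and $P_k(z,\cdot)=\Phi_k$, which gives $a_1=b=1/2$.
Since $Pg=g/2$ for $g\in L_0^2(\bar\Pi)$, \eqref{eq:forms} shows that $\Gap_{\bar\Pi}(\overline{P^*P})=3/4$ and $\Gap_{\bar\Pi}(\bar P)=1/2$.
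The upper bounds on $\|P\|_\Pi$ are as follows.

\begin{center}
\begin{tabular}{l|ll}
\hline
 & General bound & Positive semi-definite bound\\
\hline
Remark~\ref{rem:earlier} & $(13/16)^{1/4}\approx0.949$ & $(3/4)^{1/2}\approx0.866$\\
Theorem~\ref{thm:quantitative} & $(5/8)^{1/2}\approx0.791$ & $3/4$\\
\hline
\end{tabular}
\end{center}

\section{Discussion} \label{sec:discussion}

The hypotheses and conclusion of Theorem~\ref{thm:main} are exactly those of \cite{qin2023}, including the power~$t_0$ and the generality of the spaces~$\Z_k$.
The applications there to probit regression, Gaussian mixtures, and autoregression can therefore rest on the present proof without change.

Finiteness of~$\K$ is used twice in Section~\ref{ssec:geometric}: to ensure that $a_{t_0}>0$, and to extract a convergent subsequence.
With infinitely many models, Theorem~\ref{thm:quantitative} still gives geometric convergence if $a_{t_0}$ and $\Gap_{\bar\Pi}(\overline{P^*P})$ are both positive, but this must then be checked separately.
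Estimating the latter quantity for practical samplers is a problem that this note does not address.

\end{document}
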